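\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\def\F{{\mathbb F}}
\def\Fb{\overline{\mathbb F}_q}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\bA{{\mathbf A}}
\def\cH{{\mathcal H}}
\def\uK{{\breve K}}
\def\uE{{\breve E}}

\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title[Control Theorems via Hilbert's Theorem 90]{Control Theorems over Function Fields via Hilbert's Theorem 90}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Tan's local and global control theorems for abelian varieties over function fields, using neither Tate's local duality nor class field theory.
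\end{abstract}

\maketitle

\section{Introduction}
A control theorem measures how much of the cohomology of an abelian variety is lost or gained on passing to a $\Z_p^d$-extension. In characteristic $p$, the basic theorems of this kind are due to Tan (\cite{tan08, tan10}). The purpose of this paper is to prove the theorems of \cite{tan08}, with the same hypotheses and bounds, by a more elementary method.

We begin with the local statement. Throughout, $p$ is a prime and $\F_q$ is a finite field of characteristic $p$. The $p$-primary part of a finite abelian group $D$ is written $D_p$.

\begin{theorem}[The Local Control Theorem]\label{t:loc}
Suppose that an abelian variety $A$ over $K=\F_q((T))$ has good ordinary reduction $\bar A$. Then every $\Z_p^d$-extension $L/K$ satisfies
$$|\coh^1(L/K,A(L))|\leq |\bar A(\F_q)_p|^{d+1}.$$
\end{theorem}

In characteristic zero, results of this type go back to Mazur (\cite{maz}). Tan's proof climbs the tower of purely inseparable extensions of $K$ and controls the classes that die there by Tate's local duality for abelian varieties, whose $p$-part in characteristic $p$ is a theorem of Milne. The later accounts \cite{tan10} and \cite[\S 2]{bbl} rest on the same two tools. The method closest to ours is that of Lubin and Rosen (\cite{lr}; see also \cite[Appendix B]{mr}). Like Mazur, they view the formal group of $A$ as an unramified twist of a power of the formal multiplicative group. They then compute the cokernel of the norm map by means of local class field theory. To pass from that cokernel to $\coh^1$, one again needs Tate's duality.

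We borrow the twist from these authors, but apply it to $\coh^1$ itself rather than to norms. Over $\Fb((T))$, the cohomology of the formal group reduces to that of the principal units, and Hilbert's Theorem 90 embeds the latter in a quotient of the value group. It remains only to count Frobenius invariants. Thus Tate's duality, class field theory and the inseparable tower all drop out. The individual steps are classical; our contribution is the observation that they suffice.

Now let $K$ be a global field of characteristic $p$ and $A/K$ an abelian variety. Write $A[p^m]$ for the $p^m$-torsion subgroup scheme. For a finite extension $F/K$, put $\coh^1(F,A[p^\infty])=\varinjlim_m \coh^1(F,A[p^m])$ (flat cohomology) and
$$\Sel_{p^\infty}(F)=\ker\Big(\coh^1(F,A[p^\infty])\longrightarrow\prod_v\coh^1(F_v,A)\Big),$$
the product being over the places of $F$. If $L/K$ is an infinite Galois extension, both groups are defined over $L$ as direct limits over the finite subextensions $F$. With $\Gamma_F=\Gal(L/F)$, restriction gives a map
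$$\res_{L/F}:\Sel_{p^\infty}(F)\longrightarrow\Sel_{p^\infty}(L)^{\Gamma_F}.$$

\begin{theorem}[The Control Theorem]\label{t:cont}
Let $K$ be a global field of characteristic $p$, let $S$ be a finite set of its places, and let $L/K$ be a $\Z_p^d$-extension unramified outside $S$. Suppose that the abelian variety $A/K$ has good ordinary reduction at the places of $S$. Then $\res_{L/F}$ has finite kernel and finite cokernel for each finite subextension $F$ of $L/K$. When $d=1$, their orders have a bound independent of $F$.
\end{theorem}

For number fields, see Mazur (\cite{maz}) and Greenberg (\cite{gr03}). We pass from the local theorem to the global one by the usual argument, as in \cite{tan08}. This requires the finiteness of the cohomology of the $p$-primary torsion of $A(L)$. Tan obtains it from the ramification of the torsion points, global class field theory and estimates at finite level. We obtain it from the Cayley--Hamilton theorem.

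The two applications to Iwasawa theory in \cite{tan08} come with little extra work. Put $\Gamma=\Gal(L/K)$ and $\Lambda_\Gamma=\Z_p[[\Gamma]]$, and let $X_L$ be the Pontryagin dual of $\Sel_{p^\infty}(L)$.

\begin{theorem}\label{t:iw}
In the situation of Theorem \ref{t:cont}, the $\Lambda_\Gamma$-module $X_L$ is finitely generated.
\end{theorem}

Earlier results in this direction are due to Ochiai and Trihan (\cite{ot}) and to Bandini and Longhi (\cite{bl}). The latter authors consider elliptic curves with split multiplicative reduction, and Tan extended their result as follows.

\begin{theorem}\label{t:ell}
For an elliptic curve $A$, Theorem \ref{t:iw} remains true if split multiplicative reduction is also allowed at places of $S$.
\end{theorem}

Section \ref{s:tor} derives the three global theorems from Theorem \ref{t:loc}. Section \ref{s:unr}, which can be read independently, proves Theorem \ref{t:loc}.

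We close with some notation. A discrete $p$-primary group $M$ is \emph{cofinitely generated} if its Pontryagin dual is a finitely generated $\Z_p$-module. Its maximal divisible subgroup $M_{div}$ then has finite index. Cohomology of profinite groups is continuous cohomology. The maximal unramified extension of a local field $E$ is $E^{ur}$, and $\uE$ is the completion of $E^{ur}$. If $\varphi$ is an endomorphism of a group $N$, then $N^\varphi$ is the subgroup it fixes.

\section{The $p$-primary torsion points}\label{s:tor}
Theorem \ref{t:loc} is taken for granted in this section.

\subsection{Cohomology of the torsion points}
The following lemma is purely algebraic. Its $d=1$ argument is the standard one (\cite[Lemma 3.1]{gr99}), and related finiteness results for $p$-adic Lie groups are in \cite[\S 3]{gr03}.

\begin{lemma}\label{l:tor}
Let $\Gamma\simeq\Z_p^d$ act continuously on a cofinitely generated group $M$, with $M^\Gamma$ finite. Then every $\coh^i(\Gamma,M)$ is finite. If $d=1$, then
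$$|\coh^1(\Gamma,M)|\leq|M/M_{div}|\quad\text{and}\quad \coh^2(\Gamma,M)=0.$$
\end{lemma}

\begin{proof}
Suppose first that $d=1$, and let $\gamma$ be a topological generator. For any discrete $p$-primary module, $\coh^0$ and $\coh^1$ are the kernel and the cokernel of $\gamma-1$, and the higher groups vanish. Since $\gamma-1$ has finite kernel on $M_{div}\simeq(\Q_p/\Z_p)^s$, it maps $M_{div}$ onto itself. This proves the last assertion.

For general $d$, the same description and induction with the Hochschild--Serre spectral sequence show that $\coh^i(\Gamma,-)$ preserves cofinite generation. So it is enough to find a power of $p$ that kills $\coh^i(\Gamma,M)$.

Let $J$ be the augmentation ideal of the commutative ring $\Z_p[\Gamma]$, and let this ring act by transposition on the Pontryagin dual $N$ of $M$. The quotient $N/JN$ is dual to $M^\Gamma$, so $p^aN\subset JN$ for some $a$. As $N$ is finitely generated, the Cayley--Hamilton theorem (\cite[Proposition 2.4]{am}) shows that $p^a$, acting on $N$, satisfies a monic equation whose lower coefficients lie in $J$. Hence some power $p^b$ acts on $N$, and so on $M$, as an element of $J$. But $\Gamma$ acts trivially on its own cohomology, so $J$ kills $\coh^i(\Gamma,M)$. Therefore $p^b$ does too.
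\end{proof}

\subsection{The proofs of Theorems \ref{t:cont}, \ref{t:iw} and \ref{t:ell}}
After shrinking $S$, we may assume that all its places ramify in $L$. Let $\Sigma$ be the union of $S$ and the finite set of places of bad reduction.

Let $M$ be the $p$-primary torsion subgroup of $A(L)$. It is cofinitely generated, and $M^{\Gamma_F}$ is finite because $A(F)$ is finitely generated (\cite{ln}). Thus Lemma \ref{l:tor} applies to the outer terms of the Hochschild--Serre exact sequence (\cite[III.2.20, III.2.21]{mil80})
$$0\to\coh^1(\Gamma_F,M)\to\coh^1(F,A[p^\infty])\stackrel{\rho}{\to}\coh^1(L,A[p^\infty])^{\Gamma_F}\to\coh^2(\Gamma_F,M).$$
It shows that $\ker\rho$ and $\coker\rho$ are finite, and of order bounded independently of $F$ when $d=1$. Since $\ker(\res_{L/F})\subset\ker\rho$, the assertions about the kernel follow.

For a place $v$ of $F$, put
$$\cH_v=\coh^1(LF_v/F_v,A(LF_v))=\ker\big(\coh^1(F_v,A)\to\coh^1(LF_v,A)\big).$$
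Let $Y=\rho^{-1}(\Sel_{p^\infty}(L)^{\Gamma_F})/\Sel_{p^\infty}(F)$. By the definition of the Selmer groups, we have an injection and an exact sequence
\begin{equation}\label{e:cok}
Y\hookrightarrow\prod_v\cH_v,\qquad Y\longrightarrow\coker(\res_{L/F})\longrightarrow\coker\rho.
\end{equation}
We estimate $\cH_v$ according to the place $u$ of $K$ below $v$. Write $\F_v$ for the residue field at $v$.

\begin{enumerate}
\item[(a)] Suppose $u\notin S$. Then $\cH_v\subset\coh^1(F_v^{ur}/F_v,A(F_v^{ur}))$. By \cite[Proposition I.3.8]{mil86}, this group is $\coh^1(\F_v,\Phi_v)$, where $\Phi_v$ is the geometric component group of the special fibre of the N\'eron model. N\'eron models commute with unramified base change, so $|\cH_v|\leq|\Phi_v|=|\Phi_u|$. In particular, $\cH_v=0$ if $u\notin\Sigma$.
\item[(b)] Suppose $u\in S$ is a place of good ordinary reduction. The group $\Gal(LF_v/F_v)$ is closed in $\Gamma$, hence isomorphic to $\Z_p^c$ with $c\leq d$. Theorem \ref{t:loc} gives $|\cH_v|\leq|\bar A(\F_v)_p|^{d+1}$.
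\end{enumerate}
Under the hypotheses of Theorem \ref{t:cont}, the group $\prod_v\cH_v$ is therefore finite, and by \eqref{e:cok} so is $\coker(\res_{L/F})$.

Now let $d=1$ and $u\in\Sigma$. If $u$ splits completely in $L$, then $\cH_v=0$ for all $v\mid u$. Otherwise its decomposition group has finite index in $\Gamma$, and this index bounds the number of places $v\mid u$. The estimate in (a) does not depend on $F$. In (b), the inertia group of $u$ is non-trivial, hence of finite index, so $|\F_v|$ is bounded. Thus $|\prod_v\cH_v|$ is bounded independently of $F$, which proves Theorem \ref{t:cont}.

For Theorems \ref{t:iw} and \ref{t:ell}, take $F=K$. By Nakayama's lemma for compact $\Lambda_\Gamma$-modules, we must show that $\Sel_{p^\infty}(L)^\Gamma$ is cofinitely generated. The group $\Sel_{p^\infty}(K)$ is cofinitely generated, because $A(K)$ is finitely generated and the Tate--Shafarevich group has finitely many elements of order $p$ (\cite{mil70}). By \eqref{e:cok}, it suffices that $\cH_v$ be cofinitely generated for $v\in\Sigma$. After (a) and (b), only the split multiplicative places of an elliptic curve remain, and here we repeat the argument of \cite{tan08}. Tate's uniformization gives $A(LK_v)=(LK_v)^*/Q^\Z$ with $Q\in K_v^*$. Writing $\Gamma_v=\Gal(LK_v/K_v)$, we get from Hilbert's Theorem 90 an embedding
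$$\cH_v\hookrightarrow\coh^2(\Gamma_v,\Z)=\Hom_{cont}(\Gamma_v,\Q_p/\Z_p),$$
and the last group is cofinitely generated.\qed

\section{Unramified Extensions}\label{s:unr}
From here on $K=\F_q((T))$, and $A$ is the generic fibre of an abelian scheme $\bA$ over $\F_q[[T]]$ whose special fibre $\bar A$ is ordinary of dimension $g$. Fix a finite abelian $p$-extension $E/K$. Let $G$ be its Galois group, $I$ the inertia subgroup, and $e=|I|$.

If $E=\F_{q^f}((t))$, then $\uE=\Fb((t))$. This is a totally ramified Galois extension of $\uK=\Fb((T))$ with group $I=\Gal(E^{ur}/K^{ur})$. Choose a lift $\varphi\in\Gal(E^{ur}/K)$ of the automorphism $x\mapsto x^q$ of $\Fb$. Since $E^{ur}=EK^{ur}$ is abelian over $K$, the element $\varphi$ commutes with $I$. We regard
$$W=I\times\varphi^{\Z}\subset\Gal(E^{ur}/K)$$
as an abstract group; its elements extend by continuity to $\uE$. The map $W\to G$ is onto. Its kernel is generated by the automorphism that fixes $t$ and raises constants to the power $q^f$, so the fixed field of this kernel in $\uE$ is $E$.

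Put $R_n=\Fb[[t]]/(t^n)$. As $\bA$ is proper and smooth, $A(\uE)=\varprojlim_n\bA(R_n)$, and for $n\geq1$ there are exact sequences
\begin{equation}\label{e:fil}
0\to\Lie(\bar A)\otimes_{\F_q}(t^n)/(t^{n+1})\to\bA(R_{n+1})\to\bA(R_n)\to0.
\end{equation}
The same holds for $\uK$, with $T$ in place of $t$. We write $A^1(\uE)$ for the kernel of reduction $A(\uE)\to\bar A(\Fb)$, and $U=1+t\Fb[[t]]$ for the principal units of $\uE$.

\subsection{The formal group}
Let $\bar B$ be the dual abelian variety of $\bar A$, and let $X=\varprojlim_m\bar B[p^m](\Fb)$. This is a free $\Z_p$-module of rank $g$ on which $W$ acts through $W/I$. The next lemma is the twisted description of the formal group used in \cite[\S 4]{maz} and \cite{lr}. We include a proof, which needs only Cartier duality for finite group schemes (\cite[\S 1]{tate}).

\begin{lemma}\label{l:twist}
There is an isomorphism of $W$-modules
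$$A^1(\uE)\simeq\Hom_{\Z_p}(X,U).$$
\end{lemma}

\begin{proof}
Let $C_m$ be the identity component of the finite flat group scheme $\bA[p^m]$, and let $D_m$ be the Cartier dual of $C_m$. Since $\bar A$ is ordinary, over $\Fb$ we have $\bar A[p^m]\simeq\mu_{p^m}^g\times(\Z/p^m\Z)^g$, and the first factor is the fibre of $C_m$. So $D_m$ has \'etale special fibre, and is therefore \'etale. The second factor has no non-trivial character with values in $\Fb^*$, and the Cartier dual of $\bar A[p^m]$ is $\bar B[p^m]$ (\cite[\S 15]{mum}). Hence
$$D_m(\Fb)=\bar B[p^m](\Fb)=X/p^mX,$$
compatibly with the Galois action and with change of $m$.

The ring $R_n$ is Artinian local with residue field $\Fb$, so $D_m$ is constant over it and $D_m(R_n)=D_m(\Fb)$. Cartier duality now reads
$$C_m(R_n)=\Hom(D_m(R_n),R_n^*)=\Hom(X/p^mX,1+tR_n).$$
This is $W$-equivariant, because the Cartier pairing is defined over $\F_q[[T]]$.

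On the other hand, $C_m(R_n)$ is the $p^m$-torsion subgroup of the kernel of $\bA(R_n)\to\bar A(\Fb)$. By \eqref{e:fil} this kernel is killed by $p^n$, and so is the group $1+tR_n$. Taking $m\geq n$, we obtain
$$\ker\big(\bA(R_n)\to\bar A(\Fb)\big)=\Hom_{\Z_p}(X,1+tR_n).$$
The lemma follows by taking the inverse limit over $n$.
\end{proof}

\subsection{Restriction to inertia}
No cohomology class is lost on passing to $\uK$. This is the familiar argument of Lang and Tate (\cite{lt}).

\begin{lemma}\label{l:lang}
The group $\coh^1(G,A(E))$ embeds in $\coh^1(I,A(\uE))^\varphi$.
\end{lemma}

\begin{proof}
The map $\varphi-1$ is surjective on $\bar A(\Fb)$, since it is induced by an endomorphism of $\bar A$ with differential $-1$, which is an isogeny. For $\uK$, the kernels in \eqref{e:fil} are copies of $\Fb^{\,g}$, on which $\varphi-1$ acts coordinatewise by the surjective map $x\mapsto x^q-x$. By successive approximation, $\varphi-1$ is surjective on $A(\uK)$. As $W/I\simeq\Z$, this says that $\coh^1(W/I,A(\uK))=0$. The inflation-restriction sequences for $W\to G$ and $W\to W/I$ therefore give injections
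\[
\coh^1(G,A(E))\hookrightarrow\coh^1(W,A(\uE))\hookrightarrow\coh^1(I,A(\uE))^\varphi.\qedhere
\]
\end{proof}

\subsection{Hilbert's Theorem 90}
The following computation takes the place of local duality.

\begin{lemma}\label{l:90}
We have $|\coh^1(I,A^1(\uE))^\varphi|\leq|\bar A(\F_q)_p|$.
\end{lemma}

\begin{proof}
Since $\coh^1(I,\uE^*)=0$, the cohomology sequence of the inclusion $U\subset\uE^*$ gives
$$\coh^1(I,U)=\coker\big(\uK^*\to(\uE^*/U)^I\big)\subset\uE^*/\uK^*U.$$
The fields $\uE$ and $\uK$ have the same residue field, so the valuation identifies the last group with $\Z/e\Z$. The action of $\varphi$ on it is trivial, because $\varphi$ preserves the valuation. Now $X$ is free of finite rank and $I$ acts trivially on it. Hence Lemma \ref{l:twist} yields a $\varphi$-equivariant embedding
$$\coh^1(I,A^1(\uE))=\Hom_{\Z_p}(X,\coh^1(I,U))\hookrightarrow\Hom(X/eX,\Z/e\Z).$$
The $\varphi$-invariants on the right form the character group of the cokernel of $\varphi-1$ on the finite group $X/eX=\bar B[e](\Fb)$. This cokernel has the same order as the kernel, which is $\bar B[e](\F_q)\subset\bar B(\F_q)_p$. Finally, $\bar A$ and $\bar B$ are isogenous over $\F_q$, so they have the same number of rational points.
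\end{proof}

\subsection{The proof of Theorem \ref{t:loc}}
Let $E$ be a finite subextension of the $\Z_p^d$-extension $L/K$. The group $I$ acts trivially on $\bar A(\Fb)$, and $A(\uK)\to\bar A(\Fb)$ is onto. Reduction therefore gives a $\varphi$-equivariant exact sequence
$$0\longrightarrow\coh^1(I,A^1(\uE))\longrightarrow\coh^1(I,A(\uE))\longrightarrow\Hom(I,\bar A(\Fb)).$$
Since $\varphi$ commutes with $I$, the invariants of the last term are $\Hom(I,\bar A(\F_q))$. Take $\varphi$-invariants and apply Lemmas \ref{l:lang} and \ref{l:90} to get
$$|\coh^1(G,A(E))|\leq|\bar A(\F_q)_p|\cdot|\Hom(I,\bar A(\F_q))|\leq|\bar A(\F_q)_p|^{d+1}.$$
The second inequality holds because the $p$-group $I$, being a subquotient of $\Z_p^d$, is generated by $d$ elements. The group $\coh^1(L/K,A(L))$ is the directed union of the groups $\coh^1(E/K,A(E))$, so it obeys the same bound.\qed

\end{document}
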